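\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\gen}{gen}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Isoperimetry and parallel walls in mediangle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mediangle graphs and tope graphs of Complexes of Oriented Matroids are known to span contractible cell complexes. We prove that every group acting geometrically on such a graph has Dehn function at most $n^{2+\eps}$, for all $\eps>0$. The exponent $2$ is that of nonpositive curvature and is optimal. We also show that the finiteness phenomenon behind the automatic structures of Coxeter groups does not extend to this setting: there is a locally finite mediangle Cayley graph in which the Parallel Wall Theorem fails and the language of geodesics is not regular.
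\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}

Mediangle graphs were defined by Genevois \cite{Ge1} in order to treat median graphs, quasi-median graphs, and Cayley graphs of Coxeter groups within one geometry. Chepoi, Genevois, and Knauer \cite{CGK} proved that each mediangle graph is the $1$-skeleton of a contractible cell complex. They did so by relating these graphs to a much wider class, the Complexes of Oriented Matroids (COMs) of \cite{BCK}. The question underlying both \cite{Ge1} and \cite{CGK} is to what extent this geometry is nonpositively curved.

Contractibility alone says little about this, since it puts no restriction on the size of fillings. The basic quantitative test is the Dehn function, which is at most quadratic under nonpositive curvature. For median graphs and Coxeter groups, the quadratic bound can be obtained in two ways. One is a CAT(0) metric \cite{BH}. The other is an automatic structure \cite{NR,BrHo,OP}, which for Coxeter groups rests on the \emph{Parallel Wall Theorem} of Brink and Howlett \cite{BrHo}: a vertex far from a wall is separated from it by another wall.

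The first way is obstructed by the cells of mediangle graphs, which may be non-realizable oriented matroids with no evident Euclidean shape \cite[Section 5]{CGK}. The second has been pursued recently. Kristof-Tessier \cite{KT} proved the Parallel Wall Theorem for CAT(0) even $2$-complexes. Dos Santos, Hohlweg, and Trufanov \cite{DHT} raised the problem of automatic structures for groups generated by involutions whose weak order is a semilattice, and pointed to the connection with mediangle graphs.

In this paper we show that the second way is closed in general, and we obtain the isoperimetric exponent $2$ by a different method. The only earlier general bound that we know is the exponential one implicit in the flip arguments of \cite[Section 3.1]{Ge1}. For galleries in real hyperplane arrangements, a related problem was studied by Reiner and Roichman \cite{RR}.

\subsection{Main results}

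For a graph $G$, let $X_2(G)$ be the complex obtained by attaching a $2$-cell to every triangle and to every convex cycle of even length. The \emph{area} of a closed walk of $G$ is the least number of $2$-cells in a van Kampen diagram for it in $X_2(G)$.

\begin{theorem}{\sf (Isoperimetry of COMs)}\label{t:COM}
For every $q$ and every $\eps>0$ there is a constant $C$ with the following property. If $G$ is the tope graph of a finitary COM whose covectors have at most $q$ zeros, then every closed walk of length $n$ in $G$ has area at most $Cn^{2+\eps}$.
\end{theorem}

No realizability, symmetry, or bound on the degrees is assumed. Mediangle graphs that are not bipartite are not tope graphs, but they satisfy the same inequality.

\begin{theorem}{\sf (Isoperimetry of mediangle graphs)}\label{t:med}
For every $q$ and every $\eps>0$ there is a constant $C$ with the following property. If $G$ is a mediangle graph whose antipodal subgraphs have diameter at most $q$, then every closed walk of length $n$ in $G$ has area at most $Cn^{2+\eps}$.
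\end{theorem}

A bound $q$ always exists in the presence of a geometric (that is, proper and cocompact) action, so we obtain:

\begin{corollary}\label{c:groups}
Let $\Gamma$ act geometrically on a mediangle graph or on the tope graph of a finitary COM. Then its Dehn function satisfies $\delta_\Gamma(n)\preccurlyeq n^{2+\eps}$ for every $\eps>0$. Consequently, either $\Gamma$ is hyperbolic or $\log\delta_\Gamma(n)/\log n\to2$.
\end{corollary}

The grid $\Z^2$ shows that the exponent cannot be lowered. We have not been able to remove the $\eps$. Our last result shows that one cannot do so by transposing the theory of Coxeter groups. We say that a hyperplane \emph{separates a vertex $x$ from a hyperplane $W$} if all edges of $W$ lie in one of its sectors and $x$ lies in another.

\begin{theorem}{\sf (The Parallel Wall Theorem fails)}\label{t:PWT}
There is a group $\Gamma$, generated by a finite set $S$ of involutions, whose Cayley graph $G$ is bipartite and mediangle, has convex cycles of lengths $4$ and $6$ only, and satisfies:
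\begin{itemize}
\item[(i)] for some hyperplane $W$, there are vertices arbitrarily far from $W$ that no hyperplane separates from $W$;
\item[(ii)] $(\Gamma,S)$ has infinitely many cone types, so its language of reduced words is not regular.
\end{itemize}
\end{theorem}

Bipartite mediangle graphs are apiculate \cite{CGK}, so the weak order of $(\Gamma,S)$ is a meet-semilattice. Thus $(\Gamma,S)$ is an even meet involution system in the sense of \cite{DHT}, and the lattice property of the weak order does not imply that reduced words are recognized by a finite automaton. The theorem concerns the graph rather than the group: our $\Gamma$ also acts geometrically on a CAT(0) square complex.

\subsection{A few words about the proofs}

The contractibility of COMs is proved in \cite{BCK} by cutting along hyperplanes. We cut a loop along a sample of $s$ hyperplanes, using geodesic chords. This leaves at most one small loop in each region of the sample, but there can be about $s^q$ regions. The key point (Lemma~\ref{l:few}) is that at most $s^2$ regions have a boundary that is not simply connected. This follows from Grushko's theorem. In all other regions, except the $O(s)$ that meet the original loop, the small loop can be filled inside the sampled hyperplanes, where induction on $q$ applies. So only about $s^2$ loops of size about $n/s$ remain, which gives the exponent $2$.

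The use of $\eps$-nets for divide and conquer comes from computational geometry \cite{Cl,HW}. Filling a loop through a sequence of scales is an idea going back to Federer--Fleming and Gromov; see \cite{Yo}.

For Theorem~\ref{t:PWT}, observe that the square grid together with a single diagonal line is an arrangement whose graph of regions is mediangle, and in which no line is parallel to the diagonal. We place this picture inside a Cayley graph by means of a deterministic tile set that draws one diagonal \cite{Lu,LO}. Passing from deterministic tiles to nonpositively curved square complexes is an idea of Kari and Papasoglu \cite{KP}. Staircases in cocompact cube complexes were considered for another purpose in \cite{HS,Sh}.

\section{Preliminaries}

\subsection{Graphs}

Graphs are simple and connected, $d$ is the graph distance, and $[x,y]$ is the set of vertices on geodesics from $x$ to $y$. A subgraph $H$ is \emph{convex} if it contains the interval between any two of its vertices. It is \emph{gated} if every vertex $x$ has a \emph{gate} in $H$, that is, a vertex of $H$ lying in $[x,y]$ for all $y\in H$. It is \emph{antipodal} if for every $v\in H$ there is $v'$ with $H=[v,v']$.

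\begin{lemma}\label{l:dyadic}
Suppose that for all $m$, every geodesic triangle of $G$ with perimeter at most $m$ has area at most $Cm^{2+\eps}$. Then every closed walk of length $n$ has area at most $C'n^{2+\eps}$, where $C'$ depends only on $C$ and $\eps$.
\end{lemma}

\begin{proof}
Allowing constant steps, we may assume that $n=2^k$. Join the ends of each dyadic subwalk by a geodesic. This cuts the walk into $2^i$ geodesic triangles of perimeter at most $2^{k-i+1}$ for each $0\le i<k$. Their areas sum to $O(Cn^{2+\eps})$.
\end{proof}

\subsection{Mediangle graphs}

\begin{definition}[\cite{Ge1}]
A graph is \emph{mediangle} if it contains no induced $K_4$ minus an edge and satisfies the following.
\begin{description}
\item[(Triangle Condition)] Adjacent vertices at the same distance from $u$ have a common neighbor closer to $u$.
\item[(Cycle Condition)] If $x\neq y$ are neighbors of $z$, both closer to $u$ than $z$, then the edges $zx,zy$ lie in an even convex cycle whose vertex opposite to $z$ is in $[u,x]\cap[u,y]$.
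\item[(Intersection of Even Cycles Condition)] Two distinct even convex cycles share at most one edge.
\end{description}
\end{definition}

A \emph{hyperplane} $J$ is a class of the equivalence relation on edges generated by lying in a common triangle or being opposite in an even convex cycle. Its \emph{sectors} are the components of $G\setminus J$, and $N(J)$ is the subgraph induced by the endpoints of its edges. Convex subgraphs of mediangle graphs are mediangle. We use the following results of \cite{Ge1,Ge2,CGK}; all are stated in \cite[Sections 1.2, 2.2, 4.1, 4.2]{CGK}.

\begin{theorem}\label{t:known}
Let $G$ be a mediangle graph.
\begin{enumerate}
\item A path is a geodesic if and only if it crosses each hyperplane at most once, and the distance between two vertices is the number of hyperplanes separating them. Induced $4$-cycles are convex.
\item If $J$ has at least three sectors, then $N(J)$ is gated and is a Cartesian product $K\times B$ of a clique and a gated subgraph. The edges of $J$ are those in the direction of $K$.
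\item If $G$ is finite and bipartite, then it is the tope graph of a COM. If it is moreover antipodal, then it is the tope graph of a simplicial oriented matroid, and in particular it is regular.
\end{enumerate}
\end{theorem}

\subsection{COMs}

For $X,Y\in\{-1,0,1\}^U$, let $X^0=\{e:X_e=0\}$ and $\Sep(X,Y)=\{e:X_eY_e=-1\}$. The \emph{composition} $X\circ Y$ has entry $X_e$ where $X_e\ne0$, and entry $Y_e$ elsewhere. We write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$. A \emph{COM} is a set $\cL\subseteq\{-1,0,1\}^U$ of \emph{covectors}, with $U$ finite, such that $X\circ-Y\in\cL$ for all $X,Y\in\cL$, and
\begin{itemize}
\item[{\bf (SE)}] for all $X,Y\in\cL$ and $e\in\Sep(X,Y)$, there is $Z\in\cL$ with $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin\Sep(X,Y)$.
\end{itemize}
These axioms imply that $\cL$ is closed under composition. A \emph{finitary} COM \cite{CGK} may have an infinite ground set; in it, all sets $\Sep(X,Y)$, $X^0$ and $\{Y\in\cL:Y\le X\}$ are finite.

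As usual, COMs are taken to be simple. The \emph{topes} are then the covectors without zeros, and the \emph{tope graph} joins topes that differ in one entry. It is an isometric subgraph of a hypercube. The topes above a covector $X$ form its \emph{cell}. This is a convex subgraph of diameter $|X^0|$, and it is the $1$-skeleton of a regular cell decomposition of a ball whose $2$-cells are convex cycles \cite{BCK}. The cells are exactly the antipodal subgraphs \cite{KM}.

\section{Filling loops in COMs}

We will use only composition and (SE). In this section, a \emph{system} is a nonempty set $\cL\subseteq\{-1,0,1\}^U$, with $U$ finite, that is closed under composition and satisfies (SE). These are the strong elimination systems of \cite{BCK}. A system has \emph{depth at most $q$} if $|X^0|\le q$ for all $X\in\cL$. We denote by $K(\cL)$ the simplicial complex whose simplices are the chains of $(\cL,\le)$. Until the end of the proof of Proposition~\ref{p:main}, paths and loops are edge paths in $K(\cL)$, and area counts triangles of $K(\cL)$.

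\subsection{Taut loops}

A \emph{box} is a subset of $\cL$ obtained by restricting each coordinate to an interval of the ordered set $-1<0<1$. Nonempty boxes are systems. The \emph{wall} of $e\in U$ is the box $\cL_e=\{X\in\cL:X_e=0\}$. If it is nonempty, then deleting the coordinate $e$ turns it into a system of depth at most $q-1$.

Put $\rho(X,Y)=\sum_e|X_e-Y_e|$. The \emph{weight} $\|\gamma\|$ of a path $\gamma$ is the sum of $\rho$ over its edges. A path is \emph{monotone} if every coordinate is a monotone function along it. A monotone path from $X$ to $Y$ has weight $\rho(X,Y)$ and stays in every box containing $X$ and $Y$.

\begin{lemma}\label{l:monotone}
Any two covectors $X,Y$ are joined by a monotone path.
\end{lemma}

\begin{proof}
This is clear if they are comparable. Otherwise, let $Z$ be given by (SE) if $\Sep(X,Y)\ne\varnothing$, and let $Z=X\circ Y$ if not. Then $Z\ne X,Y$, and each $Z_f$ lies between $X_f$ and $Y_f$. By induction on $\rho$ there are monotone paths from $X$ to $Z$ and from $Z$ to $Y$. Their concatenation is monotone.
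\end{proof}

\begin{definition}
A loop is \emph{taut} if, for every $e\in U$ and $\sigma\in\{-1,1\}$, the truth value of ``$X_e=\sigma$'' changes at most twice around the loop.
\end{definition}

The number of changes around a loop is even, and a monotone path contributes at most one. Hence:
\begin{itemize}
\item a loop made of at most three monotone paths is taut;
\item a subpath of a taut loop, closed up by a monotone path, is taut.
\end{itemize}
No edge joins a covector with $X_e=1$ to one with $X_e=-1$. Each coordinate changes at most four times around a taut loop, so a taut loop has weight at most $4|U|$.

Let $\gamma$ be a taut loop on which the coordinate $e$ takes both values $1$ and $-1$. There are two vertices $X,Y\in\cL_e$ of $\gamma$ that divide it into an arc on which the coordinate $e$ is nonnegative and an arc on which it is nonpositive. Close up both arcs by the same monotone path from $X$ to $Y$, the \emph{chord}, which lies in $\cL_e$. We say that the resulting loops $\gamma^+,\gamma^-$ are obtained by \emph{splitting $\gamma$ along $e$}. They are taut, and they lie in every box containing $\gamma$. The chord weighs no more than either arc, so
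\begin{equation}\label{e:split}
\|\gamma^\pm\|\le\|\gamma\|,\qquad \|\gamma^+\|+\|\gamma^-\|=\|\gamma\|+2\rho(X,Y),\qquad \Area(\gamma)\le\Area(\gamma^+)+\Area(\gamma^-).
\end{equation}
If the coordinate $e$ does not take both values, splitting along $e$ leaves $\gamma$ unchanged.

\begin{lemma}\label{l:sc}
For every system $\cL$, the complex $K(\cL)$ is connected and simply connected.
\end{lemma}

\begin{proof}
Connectedness follows from Lemma~\ref{l:monotone}. Joining a base vertex to the vertices of a loop by monotone paths cuts the loop into taut loops. Split these along all elements of $U$ in turn. On each resulting loop, no coordinate takes both values $1$ and $-1$. So the composition $T$ of its vertices is above all of them, and the loop is contracted in the star of $T$.
\end{proof}

For real $n\ge0$, let $A_q(n)$ be the supremum of the areas of taut loops of weight at most $n$ in systems of depth at most $q$. At most $n/2$ coordinates are nonconstant on such a loop. Passing to the box in which the other coordinates are fixed, and deleting them, we may assume that $|U|\le n/2$. There are then only finitely many systems and loops to consider, so $A_q(n)$ is finite. Clearly $A_0(n)=0$.

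\subsection{Walls and regions}

Let $\cL$ be a system of depth at most $q$, where $q\geq1$. For $S\subseteq U$ and $\sigma\in\{-1,1\}^S$, the \emph{region} of $\sigma$ is the box
\[
R_\sigma=\{X\in\cL: X_e\in\{0,\sigma_e\}\text{ for all }e\in S\}.
\]
We also put
\[
Y_S=\bigcup_{e\in S}K(\cL_e),\qquad \partial R_\sigma=K(R_\sigma)\cap Y_S .
\]
If the top of a chain vanishes at $e$, then so does the whole chain. Hence $Y_S$ is the full subcomplex spanned by the covectors with a zero in $S$.

We first choose sets $S$ whose regions are small.

\begin{lemma}\label{l:nets}
There are sets $\varnothing=S_0\subseteq S_1\subseteq\dots\subseteq U$ with $|S_j|\le c\,j2^j$, where $c$ depends only on $q$, such that any two covectors in a common region of $S_j$ satisfy $\rho(X,Y)\le2^{1-j}|U|+2q$.
\end{lemma}

\begin{proof}
A system of depth at most $q$ on $m$ elements has at most $(2m+1)^q$ covectors. Indeed, delete a coordinate $e$; the result is again a system. By (SE), a fiber of the deletion map with more than one element contains a covector of $\cL_e$. So by induction on $m$, the number of covectors is at most $(2m-1)^q+2(2m-1)^{q-1}\le(2m+1)^q$. (For $q=0$ the wall is empty and the bound is $1$.)

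It follows that the family $\{\Sep(X,Y):X,Y\in\cL\}$ has at most $(2m+1)^{2q}$ traces on any $m$ elements. So its VC-dimension is bounded in terms of $q$. By the $\eps$-net theorem \cite{HW}, for each $i\geq1$ there is a set of $O_q(i2^i)$ elements meeting every member of the family that has more than $2^{-i}|U|$ elements. Let $S_j$ be the union of these sets for $i\le j$.

If $X,Y$ lie in a common region of $S_j$, then $\Sep(X,Y)$ misses $S_j$ and so has at most $2^{-j}|U|$ elements. Outside $\Sep(X,Y)$, the two covectors differ only on $X^0\cup Y^0$.
\end{proof}

The next lemma is the source of the exponent $2$.

\begin{lemma}\label{l:few}
There are at most $|S|^2$ sign vectors $\sigma\in\{-1,1\}^S$ for which some component of $\partial R_\sigma$ is not simply connected.
\end{lemma}

\begin{proof}
For a finite complex $Z$, let $\gen(Z)$ be the sum, over its components, of the least number of generators of the fundamental group. We use two facts about a union of subcomplexes $Z=Z'\cup Z''$.
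\begin{itemize}
\item[(a)] If $Z''$ is connected and simply connected and $Z'\cap Z''$ has at most $m$ components, then $\gen(Z)\le\gen(Z')+m$. Indeed, join a vertex of $Z''$ to each of these components by a path in $Z''$. Every loop of $Z$ is homotopic to one that runs in $Z'$ and along these paths.
\item[(b)] If $Z'\cap Z''$ is empty, or connected and simply connected, then $\gen(Z)=\gen(Z')+\gen(Z'')$. This follows from van Kampen's theorem and from Grushko's theorem, which says that the least number of generators is additive under free products.
\end{itemize}

Build $Y_S$ by adding the walls one at a time. By Lemma~\ref{l:sc}, each nonempty wall is connected and simply connected, and it meets each earlier wall in an empty or connected set. So (a) gives $\gen(Y_S)\le|S|^2$.

Now take $Y_S$ apart. For $S'\subseteq S$ and $\tau\in\{-1,1\}^{S'}$, put $Z_\tau=K(R_\tau)\cap Y_S$. Let $e\in S\setminus S'$, and let $\tau^+,\tau^-$ be the two extensions of $\tau$ to $e$. No chain contains both signs at $e$, so $Z_\tau=Z_{\tau^+}\cup Z_{\tau^-}$. Since $K(\cL_e)\subseteq Y_S$, we have
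\[
Z_{\tau^+}\cap Z_{\tau^-}=K(R_\tau\cap\cL_e).
\]
This is the complex of a box, so (b) applies by Lemma~\ref{l:sc}. Starting from $S'=\varnothing$ and ending with $S'=S$, we obtain
\[
\sum_{\sigma\in\{-1,1\}^S}\gen(\partial R_\sigma)=\gen(Y_S)\le|S|^2 .\qedhere
\]
\end{proof}

Loops that are contractible in $Y_S$ can be filled using systems of smaller depth.

\begin{lemma}\label{l:cheap}
For every $s$ there is a number $D(s)$ with the following property. Suppose that $|S|\le s$ and $|U|\le n/2$. If a taut loop $\gamma$ lies in $Y_S$ and is null-homotopic in $Y_S$, then $\Area(\gamma)\le D(s)\,A_{q-1}(2n)$.
\end{lemma}

\begin{proof}
Call a loop \emph{flat} if it is taut and lies in a wall. A flat loop has weight at most $4|U|\le2n$, so its area is at most $A_{q-1}(2n)$. We cut $\gamma$ into a bounded number of flat loops.

Let $P$ be the set of nonempty subsets $I\subseteq S$ on which some covector vanishes, ordered by inclusion, and let $K(P)$ be its complex of chains. For each $I\in P$ choose a covector $p_I$ vanishing on $I$. Join $p_I$ and $p_{I'}$ by a monotone path whenever $I\subsetneq I'$. In this way each loop $\lambda$ of $K(P)$ determines a loop $\psi(\lambda)$ of $K(\cL)$. The boundary of a triangle $I\subset I'\subset I''$ gives a flat loop, lying in $\cL_e$ for any $e\in I$.

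The map $\varphi(X)=X^0\cap S$ reverses the order, so it is a simplicial map from $Y_S$ to $K(P)$. Around $\gamma$, the restriction $X|_S$ changes along at most $4s$ edges. So $\varphi(\gamma)$, with repetitions removed, is a null-homotopic loop of length at most $4s$ in $K(P)$. For given $s$ there are finitely many possible posets and loops. Hence $\varphi(\gamma)$ has area at most some $D'(s)$, and $\psi(\varphi(\gamma))$ can be cut into at most $D'(s)$ flat loops.

It remains to compare $\gamma$ with $\psi(\varphi(\gamma))$. If $X|_S$ is constant on $\gamma$, then $\gamma$ is itself flat. Otherwise, divide $\gamma$ into at most $8s$ arcs, each of which is a single edge or has $X|_S$ constant. Join each division point $X$ to $p_{\varphi(X)}$ by a monotone path. For an arc from $X$ to $X'$, the sets $I=\varphi(X)$ and $I'=\varphi(X')$ are comparable. So the quadrilateral with corners $X,X',p_{I'},p_I$ lies in $\cL_e$ for any $e\in I\cap I'$. Monotone paths from $X$ to $X'$ and from $X$ to $p_{I'}$ cut it into three flat loops. We may therefore take $D(s)=D'(s)+24s+1$.
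\end{proof}

\subsection{Proof of Theorem~\ref{t:COM}}

\begin{proposition}\label{p:main}
For every $q$ and every $\eps>0$ there is $C$ such that $A_q(n)\le Cn^{2+\eps}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $q\ge1$. Below, $c_1,c_2,c_3$ depend only on $q$. We will show that for every integer $J\ge1$ there is a constant $E=E(q,J)$ such that
\begin{equation}\label{e:rec}
A_q(n)\le c_3J^24^J\,A_q\!\left(6n/2^J\right)+E\,A_{q-1}(2n)\qquad\text{for all }n\ge2^{J+1}q .
\end{equation}

Let $\gamma$ be a taut loop of weight at most $n$ in a system of depth at most $q$ with $|U|\le n/2$. Take the sets $S_j$ of Lemma~\ref{l:nets}. For $j\le J$, every region of $S_j$ has $\rho$-diameter at most
\[
\delta_j=2^{1-j}n .
\]

We define families of taut loops $\cP_0,\dots,\cP_J$. Each loop of $\cP_j$ will carry a label $\sigma\in\{-1,1\}^{S_j}$ and lie in $R_\sigma$, and different loops will have different labels. Put $\cP_0=\{\gamma\}$. Given $\cP_j$, split its loops along the elements of $S_{j+1}\setminus S_j$, one after the other. At each step, extend the label of every resulting loop by the sign of a closed side containing it, giving opposite signs to $\gamma^+$ and $\gamma^-$. Then \emph{discard} the loops that lie in $Y_{S_{j+1}}$ and are null-homotopic there. The remaining loops form $\cP_{j+1}$.

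At most $\sum_{j\le J}2^{|S_j|}$ loops are discarded in total. By Lemma~\ref{l:cheap} and \eqref{e:split},
\begin{equation}\label{e:disc}
\Area(\gamma)\le\sum_{\alpha\in\cP_J}\Area(\alpha)+E\,A_{q-1}(2n)
\end{equation}
for some $E$ depending only on $q$ and $J$.

\begin{claim}\label{cl:number}
$|\cP_j|\le c_1j^24^j$ for $1\le j\le J$.
\end{claim}

Let $\alpha\in\cP_j$ have label $\sigma$. Suppose first that $\alpha$ has a vertex $X$ outside $Y_{S_j}$. All chords used so far lie in $Y_{S_j}$, so $X$ is a vertex of $\gamma$, and $\sigma=X|_{S_j}$. As $\gamma$ is taut, there are at most $4|S_j|+1$ such labels. Otherwise $\alpha$ lies in $\partial R_\sigma$. It was not discarded, so it is not null-homotopic there. By Lemma~\ref{l:few} there are at most $|S_j|^2$ such labels. The claim follows.

\begin{claim}\label{cl:weight}
The total weight $M_J$ of the loops in $\cP_J$ is at most $c_2J^22^Jn$.
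\end{claim}

Suppose that a loop $\alpha$ lying in a region of $S_j$ is split repeatedly. We assert that any $m\ge1$ of the final loops have total weight at most $\|\alpha\|+2(m-1)\delta_j$. Argue by induction on the number of splittings, and let $\alpha^+,\alpha^-$ come from the first one. If all $m$ loops descend from the same $\alpha^\pm$, use $\|\alpha^\pm\|\le\|\alpha\|$. If not, their total weight is at most $\|\alpha^+\|+\|\alpha^-\|+2(m-2)\delta_j$, and the first chord has weight at most $\delta_j$. In both cases the assertion follows from \eqref{e:split}.

Writing $M_j$ for the total weight of $\cP_j$, we deduce that $M_{j+1}\le M_j+2\delta_j|\cP_{j+1}|$. By Claim~\ref{cl:number},
\[
M_J\le n+16c_1n\sum_{j<J}(j+1)^22^j\le c_2J^22^Jn,
\]
which proves Claim~\ref{cl:weight}.

\medskip
Now let $\alpha\in\cP_J$. Any two of its vertices are at distance at most $\delta_J$; in particular, each of its edges has weight at most $\delta_J$. Divide $\alpha$ into at most $\|\alpha\|/\delta_J+1$ arcs of weight at most $2\delta_J$. Join the ends of each arc to each other, and to a fixed vertex of $\alpha$, by monotone paths. Each arc then accounts for two taut loops of weight at most $3\delta_J=6n/2^J$. By the two claims, the number of these loops, over all $\alpha\in\cP_J$, is at most
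\[
2\,(M_J/\delta_J+|\cP_J|)\le c_3J^24^J .
\]
Together with \eqref{e:disc}, this proves \eqref{e:rec}.

We conclude by induction on $q$, starting from $A_0=0$. Given $\eps$, fix $J\ge3$ so large that $c_3J^24^J(6/2^J)^{2+\eps}\le\frac12$. By the induction hypothesis, $E\,A_{q-1}(2n)\le E'n^{2+\eps}$ for some $E'$. Choose $C\ge2E'$ so that $A_q(n)\le Cn^{2+\eps}$ for $1\le n\le2^{J+1}q$. Then \eqref{e:rec} extends this inequality to all $n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:COM}]
By Lemma~\ref{l:dyadic}, it suffices to consider a geodesic triangle $\Delta$ of perimeter at most $m$. Fix all coordinates that are constant on $\Delta$, and delete them. This gives a system $\cL$ of depth at most $q$.

For each edge $TT'$ of $\Delta$, axiom (SE) provides a covector $Z<T,T'$ with a single zero. Replacing each edge by the path $T,Z,T'$ gives a loop $\gamma$ in $K(\cL)$ made of three monotone paths. It is taut and has weight at most $2m$. By Proposition~\ref{p:main}, it bounds a diagram with $O(m^{2+\eps})$ triangles.

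We carry this diagram back to $G$. Fix a vertex $T_0$ of $\Delta$ and send each covector $X$ to the tope $X\circ T_0$. Send each edge $X<Y$ to a geodesic from $X\circ T_0$ to $Y\circ T_0$; it lies in the cell of $X$. Then $\gamma$ is sent to $\Delta$. The boundary of a triangle $X<Y<Z$ is sent to a closed walk of length at most $3q$ in the cell of $X$. Cells are $1$-skeleta of balls, and there are finitely many cells of diameter at most $q$ up to isomorphism. So each of these closed walks has area bounded in terms of $q$.
\end{proof}

\section{General mediangle graphs}

\subsection{Proof of Theorem~\ref{t:med}}

By Lemma~\ref{l:dyadic}, it suffices to bound the area of a geodesic triangle with corners $x,y,z$ and perimeter at most $m$. Let $p\le m$ be the number of hyperplanes for which $x,y,z$ lie in three different sectors.

Suppose first that $p=0$. Let $H$ be the subgraph induced by the vertices that, for every hyperplane, share a sector with one of $x,y,z$. By Theorem~\ref{t:known}(1), $H$ is finite and convex. It is bipartite, because it meets at most two sectors of each hyperplane. By Theorem~\ref{t:known}(3), $H$ is the tope graph of a COM. Its cells are antipodal subgraphs of $G$, so its covectors have at most $q$ zeros. Its convex cycles are convex in $G$. By Theorem~\ref{t:COM}, the triangle has area at most $C_0m^{2+\eps}$, where $C_0$ depends only on $q$ and $\eps$. This case includes all geodesic bigons.

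Suppose next that $x,y,z$ form a \emph{metric triangle}, meaning that the intervals between them meet pairwise only in their common ends. We show by induction on $p$ that the area is at most $C_0m^{2+\eps}+p(2m+1)$.

Let $J$ be one of the $p$ hyperplanes, and write $N(J)=K\times B$ as in Theorem~\ref{t:known}(2). All three sides meet $N(J)$. So the gate of $x$ in $N(J)$ lies in $[x,y]\cap[x,z]=\{x\}$, and $x\in N(J)$. Likewise $y,z\in N(J)$, so the whole triangle lies in $N(J)$. Each side has exactly one edge in the direction of $K$. Using at most $2m$ squares, we make these three edges consecutive, and we remove them with one triangular $2$-cell. What remains is the projection of our triangle to a copy of $B$. This is a geodesic triangle whose corners again form a metric triangle, and its value of $p$ is smaller by one. This completes the induction.

In general, choose $x^*\in[x,y]\cap[x,z]$ as far as possible from $x$. Then choose $y^*\in[y,x^*]\cap[y,z]$ as far as possible from $y$, and $z^*\in[z,x^*]\cap[z,y^*]$ as far as possible from $z$. The vertices $x^*,y^*,z^*$ form a metric triangle. Moreover, $x,x^*,y^*,y$ lie in this order on a geodesic, and similarly for the other two sides. So our triangle can be cut into three geodesic bigons and a geodesic triangle with corners $x^*,y^*,z^*$, each of perimeter at most $2m$. Its area is therefore $O(m^{2+\eps})$. \qed

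\subsection{Proof of Corollary~\ref{c:groups}}

\begin{lemma}\label{l:finite}
In a locally finite mediangle graph, each vertex lies in finitely many antipodal subgraphs.
\end{lemma}

\begin{proof}
Let $H$ be antipodal. It is an interval, so by Theorem~\ref{t:known} it is finite, convex and bipartite, and it is regular of some degree $k$. Let $v\in H$. By the Cycle Condition applied with the antipode of $v$, any two edges of $H$ at $v$ lie in an even convex cycle contained in $H$. This cycle is the only even convex cycle of $G$ through those two edges.

Fix an edge $vx$ of $H$. The $k-1$ cycles spanned by $vx$ and the other edges of $H$ at $v$ leave $x$ along $k-1$ distinct edges, by the Intersection of Even Cycles Condition. Together with $vx$, these are all the edges of $H$ at $x$. So the edges of $H$ at $v$ determine those at its neighbors, and hence they determine $H$.
\end{proof}

Let $\Gamma$ act geometrically on $G$, so that $G$ is locally finite. Each vertex lies in finitely many antipodal subgraphs, by Lemma~\ref{l:finite} in the mediangle case and by definition in the case of a finitary COM. There are finitely many orbits of vertices, so antipodal subgraphs have bounded diameter. In particular, even convex cycles have bounded length.

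Thus Theorem~\ref{t:COM} or Theorem~\ref{t:med} applies, and $\Gamma$ acts geometrically on the simply connected complex $X_2(G)$. Its Dehn function is then equivalent to that of $X_2(G)$; see \cite{Br}. Finally, a finitely presented group that is not hyperbolic has at least quadratic Dehn function \cite{Bo}. \qed

\section{A mediangle graph without parallel walls}

\subsection{Tiles}

A \emph{Wang tile} is a unit square with colored sides. In a \emph{tiling}, adjacent tiles give the same color to their common side. A set of tiles is \emph{$4$-way deterministic} if each of its tiles is determined by the colors of any two adjacent sides. We use the following known result.

\begin{theorem}[\cite{Lu,LO}]\label{t:tiles}
There are a finite $4$-way deterministic set of Wang tiles and a tiling of $\Z^2$ by these tiles in which no tile occurs both on the diagonal $\{(i,i)\}$ and off the diagonal.
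\end{theorem}

Lukkarila \cite{Lu} constructed such a tile set. The statement is also a special case of the theorem of Le Gloannec and Ollinger \cite{LO} that the limit set of any $2\times2$ substitution is a tile-by-tile image of the set of tilings by a $4$-way deterministic tile set. To see this, take the substitution that sends $0$ to a block of zeros, and $1$ to the block with ones exactly on its diagonal. It fixes the indicator function of the diagonal.

Fix such a tiling, viewed as a coloring of the edges of the square grid. The cell $(i,j)$ is the square with lower left corner $(i,j)$. Give each edge a \emph{letter}, consisting of
\begin{itemize}
\item its color, and the color of its mirror image under $(x,y)\mapsto(y,x)$;
\item its direction, horizontal or vertical;
\item the coordinates modulo $2$ of its lower left endpoint.
\end{itemize}
Let $S_0$ be the finite set of letters. Let $\cQ$ be the set of $4$-tuples of letters (south, east, north, west) of the cells $(i,j)$ with $i>j$. Let $\cD$ be the set of pairs of letters (south, east) of the cells $(i,i)$. These sets have two properties.

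\begin{itemize}
\item[(T1)] A pair of letters occurs at most once in total as a pair of cyclically consecutive entries of a member of $\cQ$ or as a member of $\cD$.
\item[(T2)] Distinct members of $\cD$ have no letter in common.
\end{itemize}

For (T1), consider the letters of two adjacent sides of a cell. Their directions and parities tell at which corner they meet. Determinism then gives the tile of the cell and that of its mirror image. This determines all four letters, and whether the cell is on the diagonal.

For (T2), a diagonal cell is its own mirror image. So its south letter records its south and west colors, and its east letter records its east and north colors. Either letter therefore determines the tile, and hence the other letter.

Let $\Lambda$ be the graph on $S_0$ whose edges are the pairs listed in (T1). It is bipartite, since each edge joins a horizontal letter to a vertical one.

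\subsection{The complex}

Put $S=S_0\sqcup\{w\}$. Let $X_0$ be the following finite $2$-complex. It has two vertices, joined by one edge for each $s\in S$. For each $(a,b,c,d)\in\cQ$ it has two squares with boundary $abcd$, one read from each vertex. For each $(a,c)\in\cD$ it has one hexagon with boundary $wacwca$. By (T1) and (T2), the link of each vertex is a simple graph: it is $\Lambda$, together with a vertex $w$ joined to every letter occurring in $\cD$.

Exchanging the two vertices defines a label-preserving involution of $X_0$, which swaps the squares in pairs and reflects each hexagon. Let $X$ be the universal cover of $X_0$, let $G$ be its $1$-skeleton, and call its $2$-cells \emph{polygons}. The lifts of the identity and of this involution form a group $\Gamma$ that acts simply transitively on the vertices and preserves labels. So $G$ is the Cayley graph of $\Gamma$ with respect to a set of involutions that we identify with $S$. It is bipartite. The hexagons show that $w$ commutes with $ac$ for every $(a,c)\in\cD$.

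Collapse the edge $w$ of $X_0$, so that each hexagon becomes a square. The result is a square complex with one vertex. Its link consists of two copies of $\Lambda$, together with one edge joining the two copies of each letter occurring in $\cD$. This link is simple and has no triangle. By Gromov's criterion \cite{BH}, the universal cover $Q$ of this square complex is CAT(0).

The complex $Q$ is obtained from $X$ by collapsing all $w$-edges. We write $\bar x$ for the image of $x$. The edges of $Q$ correspond to the edges of $X$ not labelled $w$, and the squares of $Q$ correspond to the polygons. In particular, $G$ is a simple graph.

A \emph{wall} of $X$ is a class of the equivalence relation on edges generated by being opposite in a polygon. Each polygon has an even number of edges in each wall, and $X$ is simply connected. So each wall divides the vertices into two sides, according to the parity of the number of times a path crosses it.

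The walls not labelled $w$ correspond to the hyperplanes of $Q$. We call the other walls \emph{mirrors}. If the edge $\{g,gw\}$ belongs to a mirror $W$, then the \emph{reflection} $r=gwg^{-1}$ exchanges the ends of every edge of $W$, because $w$ commutes with the elements $ac$. So $r$ exchanges the two sides of $W$, and it fixes the images in $Q$ of the edges of $W$. A hexagon crossed by $W$ is crossed by exactly three walls. They are $W$, $B$ and $rB$, where $B$ is the wall of any edge of the hexagon not labelled $w$.

\begin{lemma}\label{l:geod}
A geodesic of $G$ crosses each wall at most once. Hence the distance between two vertices is the number of walls separating them.
\end{lemma}

\begin{proof}
Otherwise there is a geodesic $e\alpha e'$ in which the edges $e,e'$ belong to the same wall and $\alpha$ crosses no wall twice and does not cross this one. If this wall is a mirror, then the reflection of $\alpha$ joins the ends of $e\alpha e'$, a contradiction.

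Suppose that it is a hyperplane of $Q$. The path $\bar\alpha$ crosses each hyperplane at most once, so it is a geodesic of the $1$-skeleton of $Q$. Its ends lie on the same side of the carrier of the hyperplane, and this side is a convex tree. So $\bar\alpha$ runs along a strip of squares from $\bar e$ to $\bar e'$. The corresponding strip of polygons in $X$ has two sides $\beta,\beta'$ of equal length, where $\beta$ has the same ends and the same image in $Q$ as $\alpha$.

The path $\beta$ does not backtrack along a $w$-edge, since two consecutive polygons would then share a corner. A path without backtracking is determined by its ends and its image in $Q$. So $\alpha=\beta$, and $\beta'$ is a shorter path joining the ends of $e\alpha e'$, a contradiction.
\end{proof}

\begin{lemma}\label{l:corner}
Suppose that the walls of two distinct edges at a vertex $z$ both separate $z$ from a vertex $u$. Then these edges span a polygon, and every wall crossing this polygon separates $z$ from $u$.
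\end{lemma}

\begin{proof}
We use the following property of CAT(0) square complexes: two edges at a vertex span a square if their hyperplanes both separate this vertex from another one.

Suppose first that the edges are labelled $w$ and $b$. Let $W$ and $B$ be their walls and $r$ the reflection in $W$. Take a geodesic from $z$ to $u$ that starts with the edge $b$. It later crosses $W$, say along $\{y,yw\}$. The hyperplane $B$ separates $\bar z$ from $\bar y$. Since $r$ fixes both vertices, so does $rB$. Hence the edge $b$ and its image under $r$ span a square at $\bar z$. This means that the two copies of $b$ are adjacent in the link, so the edges $w$ and $b$ span a hexagon at $z$. Its third wall $rB$ separates $z$ from $y$, and hence from $u$ by Lemma~\ref{l:geod}.

Suppose now that neither edge is labelled $w$. They span a square of $Q$, and they lie in the same copy of $\Lambda$ in the link. So they span a polygon at $z$. If it is a square, we are done. Suppose it is a hexagon, with mirror $W$ and reflection $r$. Let $\{z,z'\}$ be one of our two edges and $B$ its wall. The other edge then has wall $rB$, and the $w$-edge at $z'$ belongs to $W$. Note that
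\[
B\text{ does not separate }z'\text{ from }u,\qquad rB\text{ separates }z'\text{ from }u .
\]
Assume that $W$ does not separate $z$ from $u$. Then $W$ separates $z'$ from $ru$. Since $r$ fixes $\bar z'$, the wall $B$ also separates $z'$ from $ru$. By the first case, applied at $z'$, the wall $rB$ separates $z'$ from $ru$. Applying $r$, we find that $B$ separates $z'$ from $u$, a contradiction.
\end{proof}

\begin{proposition}\label{p:mediangle}
The graph $G$ is mediangle. Its convex cycles are the boundaries of the polygons, and its hyperplanes are the walls.
\end{proposition}

\begin{proof}
Let $P$ be a polygon. Consider the vertices that are on the same side as $P$ of every wall not crossing $P$. By Lemma~\ref{l:geod} they form a convex set, and each of them is determined by its sides of the walls crossing $P$. If $P$ is a square, its vertices realize all four possibilities. If $P$ is a hexagon, its vertices realize six of the eight. The other two are excluded by Lemma~\ref{l:corner}, applied at the two vertices of $P$ not incident to a $w$-edge of $P$. So polygons are convex.

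The Cycle Condition now follows from Lemmas~\ref{l:geod} and~\ref{l:corner}. Apply Lemma~\ref{l:corner} to two opposite vertices of any convex cycle. It shows that the cycle contains the boundary of a polygon, and so equals it. The intersection of two polygons is convex, hence connected. If it contained two edges, the polygons would share a corner, and they would be equal because links are simple. This is the Intersection of Even Cycles Condition. The remaining conditions hold because $G$ is bipartite.
\end{proof}

\subsection{Proof of Theorem~\ref{t:PWT}}

The letters around each cell $(i,j)$ with $i>j$ spell a relation of $\Gamma$. So there is a label-preserving map $g$ from the part $\{(i,j):i\ge j\}$ of the grid to $G$, with $g(0,0)=w$. The $w$-edges at $g(i,i)$ and at $g(i+1,i+1)$ are opposite in a hexagon. Hence all these edges belong to one mirror $W$. Let $r$ be its reflection.

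Define a map from the whole square grid to $Q$ by
\[
(i,j)\mapsto\overline{g(i,j)},\qquad (j,i)\mapsto r\,\overline{g(i,j)}\qquad(i\ge j).
\]
The diagonal cells are sent to collapsed hexagons. This map is injective on links. Indeed, at a vertex off the diagonal the four edges have distinct letters. At a vertex on the diagonal, two distinct letters appear, each in both copies of $\Lambda$. Since the links of $Q$ have no triangle, the image of each link is an induced $4$-cycle. So the map is a local isometry, and therefore an isometric embedding onto a convex subcomplex \cite[II.4.14]{BH}.

For $t\ge1$, put $x_t=g(t,0)$ and $y_t=g(t,t)$. We draw two consequences.

First, the distance from $x_t$ to $rx_t$ is at least $2t$, the distance from $(t,0)$ to $(0,t)$ in the grid. If $y$ is an endpoint of an edge of $W$, then $d(y,ry)=1$, so $d(x_t,rx_t)\le2d(x_t,y)+1$. Hence $x_t$ is at distance at least $t$ from $W$.

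Second, consider the path from $1$ to $w=g(0,0)$, then horizontally to $x_t$, then vertically to $y_t$. It crosses $W$ and $2t$ distinct hyperplanes of $Q$. So it is a geodesic of $G$.

A hyperplane separating $x_t$ from $W$ would separate $x_t$ from both $g(0,0)$ and $y_t$. It would then cross this geodesic twice, which is impossible. This proves (i).

For (ii), recall that the \emph{cone type} of $x\in\Gamma$ is
\[
T(x)=\{h\in\Gamma: d(1,xh)=d(1,x)+d(1,h)\}.
\]
By Lemma~\ref{l:geod}, $xT(x)$ consists of the vertices that are on the same side as $x$ of every wall separating $1$ from $x$. Let $\partial T(x)$ be the set of walls containing an edge with exactly one end in $T(x)$. It depends only on the set $T(x)$. It is finite, since every wall of $x\,\partial T(x)$ separates $1$ from $x$.

The geodesic above shows that $y_t\in x_tT(x_t)$. On the other hand $y_tw\notin x_tT(x_t)$, because $W$ separates $x_t$ from both $1$ and $y_tw$. So $\partial T(x_t)$ contains the wall $x_t^{-1}W$, which is at distance at least $t$ from $1$. It follows that there are infinitely many distinct sets $\partial T(x_t)$, and hence infinitely many cone types.

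The cone type of $x$ is determined by the set of words that extend a reduced word for $x$ to a reduced word. A regular language has only finitely many such sets of continuations. So the language of reduced words is not regular. \qed

\section{Final remarks}

The loss of $n^\eps$ in Theorem~\ref{t:COM} comes from Lemma~\ref{l:cheap}. Grushko's theorem tells us that most loops are contractible in $Y_S$, but gives no useful bound on $D(s)$. This forces us to restart the construction after a bounded number of scales.

\begin{question}{\sf (Removing the $\eps$)}
Is the Dehn function of a group acting geometrically on a mediangle graph at most quadratic? Does Theorem~\ref{t:COM} hold with $\eps=0$?
\end{question}

Our argument uses the fact that a chord is never heavier than the arc it replaces. We know no substitute for this fact for cycles of higher dimension.

\begin{question}{\sf (Higher dimensions)}
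In a COM with cells of bounded diameter, does every $k$-cycle of volume $V$ bound a chain of volume $O(V^{(k+1)/k+\eps})$?
\end{question}

In the complex $X$ of Theorem~\ref{t:PWT}, a square and two hexagons meet around the vertex $g(i,i)$. So $X$ is not CAT(0) when its polygons are regular, in agreement with \cite{KT}. The group $\Gamma$ is nevertheless CAT(0), through its action on $Q$. The following question therefore remains open, and by Theorem~\ref{t:PWT} a positive answer cannot rely on the finiteness of cone types.

\begin{question}{\sf (Nonpositive curvature of the group)}
Is every group acting geometrically on a mediangle graph biautomatic? Is it a CAT(0) group?
\end{question}

\end{document}
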